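\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\g}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\hsl}{\widehat{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\triangleleft}
\newcommand{\pa}{\partial}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill Q.E.D.\par}
\begin{document}
\title{On defining relations of the quantized affine superalgebras:
the remaining twisted types and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
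\maketitle

\noindent{\bf Introduction.} We determine defining relations of the quantized enveloping superalgebra $U_q(\g)$ for every symmetrizable affine Lie superalgebra $\g$, every Dynkin diagram of $\g$, and every $q$ apart from a few roots of unity of small order. By the triangular decomposition, the problem is to find generators of the radical $J$ of the Hopf pairing on the free algebra $F$ generated by $E_0,\dots,E_n$. The quotient $N=F/J$ is a Nichols algebra. At a root of unity it is the positive half of the small quantum supergroup.

For a symmetrizable Kac--Moody algebra and generic $q$, the Gabber--Kac theorem [GK] implies that the $q$-Serre relations generate $J$. Yamane [Y2] treated the affine Lie superalgebras classified in [VdL], again for generic $q$. He found the additional Serre type relations and, for $\hsl(m|m)^{(1)}$, an infinite family of central ones. He left aside the quantizations of $\hsl(m|m)^{(2)}$ and $\hsl(m|m)^{(4)}$. There the central relations exist by Enriquez--Geer [EG], and the lowest one is computed in [Y3]. At roots of unity, Angiono [A1] presented the Nichols algebras with finite root system, and Beck--Kac [BK] found the central root vectors of the untwisted quantum affine algebras. Affine root systems of Nichols algebras are studied in [HL]. We know of no earlier presentation at a root of unity for an affine diagram with an isotropic vertex.

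Our first result (Theorem 6.1.1) is that $J$ is generated by three families: the Serre type relations $\cS$, the powers $\cP$ of real root vectors, and a list $\cZ$ in the degrees $k\dl$. The main part of $\cZ$ is
\[
\sum_i b_ih_{i,k}=0\qquad(b\in\ker C_k).
\]
Here the $h_{i,k}$ are explicit polynomials in the $E_j$, and $C_k$ is a $q^k$-analogue of the finite Cartan matrix. For $\hsl(2a+1|2b+1)^{(4)}$ the null root $\dl$ is odd and the imaginary root vectors do not commute. This type needs two further families of elements, which we construct in \S5.

Our second result (Theorem 7.1.1) gives all the central relations of the two series left open in [Y2], for every $q$ that is not a root of unity.

Our third result (Theorem 6.2.1) is that, if the diagram has at least six vertices, $\cS$ is the known list of relations of its subdiagrams of finite type. Six cannot be lowered: in 7.2 we show that $\hsl(4|4)^{(2)}$ needs a Serre type relation involving all five generators, which is missing from [Y2].

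For diagrams with at most five vertices we give $\cS$ in general by a recursion, not by a closed list. We do not claim that the relations are minimal. We work over a field of characteristic zero, so for $q=e^h$ we describe the algebra of [Y2] with $h$ inverted.

Defining $\cS$ by invariance under reflections is the idea of [Y2, \S2] and [GHS]. The loop root vectors and their logarithms come from Damiani [D] and Beck [B], and were used in [Y2, \S8]. The factorization in 1.3 is the Harder--Narasimhan argument (compare [R]). The rank one identity in 3.5 is familiar from Schur's theory of bounded analytic functions.

\section{Preliminary}
\hd{1.1.} We take the affine Lie superalgebras, the names (AA), (BB), \dots\ of their diagrams, and the numbers $d_j=(\varepsilon_j,\varepsilon_j)=\pm1$ from [Y2, \S1 and \S5]. Let $\Pi=\{\al_0,\dots,\al_n\}$ be the simple roots, $Q=\Z\Pi$, and $|\cdot|:Q\to\Z/2$ the parity. The null root $\dl$ is odd only for $\hsl(2a+1|2b+1)^{(4)}$.

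For $j\ne i$ put $m_{ij}=-2(\al_i,\al_j)/(\al_i,\al_i)$ if $\al_i$ is not isotropic. If it is isotropic, put $m_{ij}=1$ when $(\al_i,\al_j)\ne0$, and $m_{ij}=0$ otherwise. The {\it reflection at $i$} replaces $\Pi$ by $\Pi'$, where $\al_i'=-\al_i$ and $\al'_j=\al_j+m_{ij}\al_i$. The sets obtained by iteration are the {\it bases}, and their elements are the {\it real roots}.

We use the following standard facts. A real root is positive or negative for each base, and the reflection at $i$ changes only the signs of $\pm\al_i$. There are finitely many real roots modulo $\Z\dl$, and $\dl$ has positive coefficients in each base. There are finitely many diagrams, and only isotropic reflections change the diagram.

\hd{1.2.} Let $\kk$ be algebraically closed of characteristic $0$ and let $q\in\kk^\times$. For $D(2,1;x)^{(1)}$ we regard $q$ and $q^x$ as independent scalars. Put
\[
\chi(\al,\beta)=(-1)^{|\al||\beta|}q^{(\al,\beta)},\qquad p_i=\chi(\al_i,\al_i).
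\]
Let $\ell_\beta\le\infty$ be the order of $\chi(\beta,\beta)$.

{\it Throughout, $q$ is admissible.} This means that $q^{2(\al,\beta)}\ne1$ whenever $\al,\beta$ lie in a common base (possibly $\al=\beta$) and $(\al,\beta)\ne0$. For the diagram (CB) with two vertices we also require $q^6\ne1$. For the other diagrams of type $ABCD$ it suffices that $q^8\ne1$. For $F_4^{(1)}$ and $G_3^{(1)}$ it suffices that $q^{48}\ne1$.

Let $F=\kk\la E_0,\dots,E_n\ra$, graded by $\deg E_i=\al_i$. We write $\chi(x,y)$ for the value on the degrees, put $[x,y]=xy-\chi(x,y)yx$, and denote augmentation ideals by a subscript $+$. Give $F\ot F$ the product $(a\ot b)(c\ot d)=\chi(b,c)ac\ot bd$, and let $\Delta$ be the algebra map for which the $E_i$ are primitive. There is a unique symmetric form with
\[
\la1,1\ra=1,\qquad\la E_i,E_j\ra=\dl_{ij},\qquad\la xy,w\ra=\la x\ot y,\Delta w\ra .
\]
Let $J$ be its radical and $N=F/J$. In $N$, $E_i$ generates $\kk[E_i]/(E_i^{\ell_{\al_i}})$.

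Let $\pa_i(x)\ot E_i$ be the component of $\Delta x$ with right degree $\al_i$. Then $\pa_iJ\subset J$ and $\pa_i(xy)=x\,\pa_iy+\chi(\al_i,y)(\pa_ix)y$. Reversal of words preserves $J$ and reverses both the product and the coproduct.

\hd{1.3.} Let $\xi:Q\to{\mathbb R}$ be linear and let $A$ be a graded quotient of $F$. Denote by $A_{>0}$, $A_{0}$, $A_{\le0}$ the sums of the components on which $\xi$ has the indicated sign. Define the algebra
\[
A^\xi=A_0/(A_0\cap A_{>0}A).
\]
If $A$ is a quotient bialgebra, we also have the subalgebras
\[
M(\xi)=\{x:\Delta x\in A_{\le0}\ot A\},\quad P(\xi)=\{x:\Delta x\in A\ot(\kk+A_{>0})\},
\]
and $H(\xi)=M(\xi)\cap A_0$. Note that $\Delta M(\xi)\subset M(\xi)\ot A$.

\hd{Lemma 1.3.1.} {\it (i) $A=A_{>0}A\oplus M(\xi)$. Hence $H(\xi)\cong A^\xi$.

(ii) Put $\xi_t=\xi-t\,{\rm ht}$. Multiplication, in the order of decreasing $t$, identifies $\bigotimes_tH(\xi_t)$ with $A$. The factors with $t>0$ give $P(\xi)$, and those with $t\le0$ give $M(\xi)$.}
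\pf Order the components of a coproduct lexicographically by $(\xi(\gamma),-{\rm ht}\,\gamma)$, where $\gamma$ is the left degree. For homogeneous $a\in P(\xi)$ and $b\in M(\xi)$ we have $\Delta(ab)=a\ot b+(\mbox{lower terms})$. So $P(\xi)\ot M(\xi)\to A$ is injective. For homogeneous $x$, the highest components of $\Delta x$ lie in $P(\xi)\ot M(\xi)$ by coassociativity. Subtracting their product from $x$ and iterating gives surjectivity. Hence $A_{>0}A=P(\xi)_+M(\xi)$, which proves (i).

For $t'<t$ the same argument gives $M(\xi_t)=(M(\xi_t)\cap P(\xi_{t'}))\ot M(\xi_{t'})$. In bounded degrees the first factor is $H(\xi_t)$ when $t'$ is close to $t$. This proves (ii). \qed

We write $\pi:A\to M(\xi)$ for the projection in (i). For $A=N$ it is orthogonal, so the form is nondegenerate on $M(\xi)$.

\hd{1.4.} We say that a homogeneous set $\cR\subset J$ {\it suffices in degree $\beta$} if $J_\beta$ lies in the ideal generated by $\cR$ and the $J_\gamma$ with $\gamma<\beta$. If $\cR$ suffices in all degrees, it generates $J$.

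\hd{Lemma 1.4.1.} {\it Let $A$ be the quotient of $F$ by the $J_\gamma$ $(\gamma<\beta)$ and by the elements of $\cR$ of degree $\beta$. Then $A$ is a bialgebra. If $A^\xi_\beta\to N^\xi_\beta$ is injective for some $\xi$ with $\xi(\beta)=0$, then $\cR$ suffices in degree $\beta$.}
\pf Since $J$ is a coideal, $J_\beta$ is primitive modulo the $J_\gamma$ with $\gamma<\beta$. So $A$ is a bialgebra, and the kernel of $A_\beta\to N_\beta$ lies in $H(\xi)\cong A^\xi$. \qed

\section{Weyl groupoid type maps and the real relations}
\hd{2.1.} Let $\Pi'$ be the reflection of $\Pi$ at $i$, with algebras $F',J',N'$ graded by the same lattice $Q$. For $j\ne i$ put $E_{j,0}=E_j$ and $E_{j,m+1}=[E_{j,m},E_i]$. By admissibility, $\pa_iE_{j,m}$ is a nonzero multiple of $E_{j,m-1}$ for $1\le m\le m_{ij}$. Also $E_{j,m_{ij}+1}\in J$.

Let $F'$ act on $F$ from the right, and define a graded linear map $\tau_i:F'\to F$, by
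\[
w\cdot E'_i=\pa_iw,\qquad w\cdot E'_j=wE_{j,m_{ij}},\qquad\tau_i(a)=1\cdot a .
\]
The image of $\tau_i$ is the subalgebra $K$ generated by the $E_{j,m}$ with $m\le m_{ij}$.

Let $K'\subset F'$ be generated by the elements $[E_i',\dots,[E_i',E_j']\dots]$. By the Leibniz rule, $a\in K'$ acts as right multiplication by $\tau_i(a)$. Each $r\in F'$ is uniquely $\sum_sE_i'^sr_s$ with $r_s\in K'$, and then
\[
w\cdot r=\sum_s(\pa_i^sw)\,\tau_i(r_s).\tag{2.1.1}
\]
If $\al_i$ is isotropic then $\pa_i^2=0$. If $r\in J'$, applying powers of $\pa'_i$ shows that $r_s\in J'$ for $s<\ell_{\al_i}$.

Up to rescaling the generators, $\tau_i|_{K'}$ is the restriction of the Lusztig map $T_i^-$. Heckenberger [H, \S6] proved that $T_i^-$ is an isomorphism between the Drinfeld doubles of $N'$ and $N$ (see also [A2, \S2.4]). Hence $\tau_i(J'\cap K')\subset J$, and so $\tau_iJ'\subset J$.

\hd{Lemma 2.1.1.} {\it Let $\xi(\al_i)<0$. Let $\cJ'\subset F'$ and $\cJ\subset F$ be graded ideals with $\tau_i\cJ'\subset\cJ$ and $E_{j,m_{ij}+1}\in\cJ$ for all $j\neq i$. Then $\tau_i$ induces a surjective algebra map $(F'/\cJ')^\xi\to(F/\cJ)^\xi$. The map $N'^\xi\to N^\xi$ is bijective.}
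\pf Since $\pa_i$ raises $\xi$, the right ideal $F_{>0}F$ is an $F'$-submodule. So the map is well defined. If $\xi(\deg a)=0$, induction on the word $b$ gives $\tau_i(ab)\equiv\tau_i(a)\tau_i(b)$ modulo $F_{>0}F$. Surjectivity follows from $F=K+FE_i+\cJ$. Exchanging $\Pi$ with $\Pi'$ and $\xi$ with $-\xi$, and using reversal, gives the opposite inequality of dimensions for $N$. \qed

\hd{2.2.} A family of graded ideals $\cS(\Pi)\subset J$, one for each base, is {\it closed} if it satisfies the following two conditions.
\begin{itemize}
\item It contains all $E_{j,m_{ij}+1}$, and $E_i^2$ for isotropic $\al_i$.
\item $\tau_i\cS(\Pi')\subset\cS(\Pi)$ for all $\Pi$ and $i$.
\end{itemize}
The smallest closed family is obtained from the elements in the first condition by repeatedly forming ideals and applying the $\tau_i$.

Let $\xi(\dl)>0$, and let the kernel of $\xi$ in $Q$ have rank one. Only finitely many positive real roots have $\xi<0$. Reflecting repeatedly at simple roots with $\xi<0$, we therefore reach a base $\Pi^*$ on which $\xi\ge0$. Let $\tau^\xi:F^*\to F$ be the composite of the corresponding maps $\tau_i$.

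If $\xi$ vanishes on a positive real root $\beta$, then $\beta=\al_j^*$ for some $j$. Fix one such $\xi$ for each $\beta$, and put
\[
\cP=\{\tau^\xi(E_j^{*\,\ell_\beta}):\ \beta\mbox{ positive, real and not isotropic},\ \ell_\beta<\infty\}\subset J .
\]
These elements play the role of the powers of Lusztig's root vectors.

\hd{Proposition 2.2.1.} {\it (i) For $\xi$ as above, $N^\xi\cong\kk[E_\beta]/(E_\beta^{\ell_\beta})$ with $\deg E_\beta=\beta$ if $\xi$ vanishes on a positive real root $\beta$. Otherwise $N^\xi=\kk$.

(ii) If $\cS$ is closed, then $\cS(\Pi)\cup\cP$ suffices in every degree $\gamma\notin\Z\dl$.}
\pf The algebra $(F^*)^\xi$ is $\kk[E_j^*]$ or $\kk$, so Lemma 2.1.1 gives (i). For (ii) choose $\xi$ with $\xi(\gamma)=0$, taking the fixed one if $\gamma$ is a multiple of a real root. By Lemma 2.1.1, $(F/\cS)^\xi$ is $\kk$ or is generated by $E_\beta=\tau^\xi(E_j^*)$. The relation $E_\beta^{\ell_\beta}=0$ follows from $\cS$ if $\beta$ is isotropic, and from $\cP$ otherwise. Now apply Lemma 1.4.1. \qed

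\hd{2.3. Lemma 2.3.1.} {\it Let $\al_i$ be isotropic and let $\cR'$ be a homogeneous generating set of $J'$. Then $J$ is generated by $E_i^2$, the $E_{j,1}$ with $m_{ij}=0$, and the elements $\tau_i(r)$, $\tau_i(rE_i')$ with $r\in\cR'$.}
\pf Let $\cJ$ be generated by these elements and $F_+J+JF_+$. Let $r\in\cR'$ and let $a,b$ be words. By (2.1.1), $\tau_i(arb)\in K_+(J\cap K)$ if $a\ne1$. Also $\tau_i(rb)\in(J\cap K)K_+$ if $b$ contains some $E'_j$ with $j\ne i$. Hence $\tau_iJ'\subset\cJ$.

For $\beta\notin\Z\al_i$ choose $\xi$ with $\xi(\beta)=0>\xi(\al_i)$. The surjections $N'^\xi\to(F/\cJ)^\xi\to N^\xi$ have a bijective composite. So the listed elements suffice in degree $\beta$, by Lemma 1.4.1. For $\beta\in\Z\al_i$ the element $E_i^2$ suffices. \qed

\section{The imaginary root vectors}
\hd{3.1.} The {\it class} $\bar\beta$ of $\beta$ is its image in $Q/\Z\dl$. In \S\S3--5 we fix a {\it special base}, that is, a base with the following properties.
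\begin{itemize}
\item[(a)] The coefficient of $\al_0$ in $\dl$ is $1$. The class of a real root is a nonzero element of $\pm\bar Q_+$, where $\bar Q_+=\sum_{i\ge1}\Z_{\ge0}\bar\al_i$.
\item[(b)] For $i\ge1$ the real roots of class $\bar\al_i$ are $\al_i+r_i\Z\dl$, with $r_i\in\{1,2\}$.
\item[(c)] The diagram on $\{1,\dots,n\}$ is a tree. It has a non-isotropic vertex $o$ with $r_o=1$, and $r_i$ does not decrease as one moves away from $o$.
\item[(d)] No real root has class $2\bar\al_i$, except for $i=n$ in (CB) with all $d_j$ equal. There these roots are $2\al_n+(2\Z+1)\dl$, and we call the vertex $n$ {\it doubled}.
\item[(e)] If $\dl$ is odd, then $o=n$, $\al_n$ is even, and $r_i=2$ for $i<n$.
\end{itemize}
Such a base exists in each type. For the exceptional types extend the distinguished diagram, and for the Lie algebra $D_n^{(1)}$ take the usual one. In (AA), (CC) and (DC) make two consecutive $d_j$ equal and let $o$ be the vertex between them. In (BB) take $o=n$. In (CB) and (DB) choose $d_n$ so that no real root has class $2\varepsilon_n$, and take $o=n$; if this is impossible, take $o=1$.

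The {\it parent} of a vertex $i\ne o$ is its neighbour towards $o$. If $\dl$ is odd we call the vertex $n$ {\it singular}. All other vertices $i\ge1$ are {\it ordinary}.

\hd{3.2.} Let $C_k$ be the symmetric matrix indexed by the $i\ge1$ with $r_i\mid k$, with entries
\[
C_k(i,j)=\frac{q^{m(\al_i,\al_j)}-q^{-m(\al_i,\al_j)}}m\ \ (i\ne j),\qquad C_k(i,i)=\frac{p_i^m-p_i^{-m}}m,
\]
where $m=k/\max(r_i,r_j)$. For a doubled vertex put instead
\[
C_k(n,n)=\big(p_n^{2k}-p_n^{-2k}-(-p_n)^k+(-p_n)^{-k}\big)/k .
\]

Let $y_{o,1}$ be a commutator $[\dots[[E_0,E_{i_1}],E_{i_2}],\dots]$ of degree $\dl-\al_o$ that is nonzero in $N$; see 3.3 for its existence. Moving away from $o$, define elements of $F$ by
\begin{gather*}
s_o=\frac{[y_{o,1},E_o]}{C_1(o,o)},\qquad s_i=\frac{h_{j,r_i}}{C_{r_i}(j,i)},\quad y_{i,r_i}=p_i\,\pa_is_i\quad(j\mbox{ the parent of }i),\\
y_{i,k+r_i}=[y_{i,k},s_i],\qquad\psi_{i,0}=1,\qquad\psi_{i,k}=[y_{i,k},E_i],\\
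\sum_kh_{i,k}z^k=\log\sum_k\psi_{i,k}z^k .
\end{gather*}
The index $k$ runs over multiples of $r_i$. The denominators are nonzero by admissibility. For multiples $0\le m\le l$ of $r=r_i$ define $\Psi^i_{m,l}$ by $\Psi^i_{0,l}=\psi_{i,l}$, $\Psi^i_{l,l}=1$ and
\[
\Psi^i_{m+r,l+r}=\chi(s_i,\Psi^i_{m,l})\Psi^i_{m,l}+[\Psi^i_{m+r,l},s_i]\qquad(m<l).\tag{3.2.1}
\]
For the singular vertex we write $\theta=s_n$.

\hd{3.3.} Take $\xi$ with $\xi(\dl)=0$ and with $\xi(\al_1),\dots,\xi(\al_n)$ positive and linearly independent over ${\mathbb Q}$. By Lemma 1.3.1, $N=P\ot M$ and $M=H\ot L$. Here $L$ consists of the elements all of whose left factors of nonzero degree under $\Delta$ have $\xi<0$. By Proposition 2.2.1 and reversal, $L$ has a basis of ordered monomials in one vector for each positive real root $\beta$ with $\xi(\beta)<0$, with exponents $<\ell_\beta$. The same holds for $P$ with $\xi(\beta)>0$.

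In particular all left factors of elements of $M$ have class in $-\bar Q_+$. So $M$, $H$ and $L$ do not depend on the choice of $\xi$.

Let $Y_i$ be the part of $L$ of class $-\bar\al_i$, and $X_i$ the part of $P$ of class $\bar\al_i$. Their nonzero components are one-dimensional. The commutators $[\dots[E_0,E_{i_1}],\dots]$ with all $i_a\ge1$ lie in $L$, and they span it in the degrees in which $\al_0$ occurs once and which are not $\dl$. Thus $y_{o,1}$ exists and lies in $Y_o$.

Let $\Delta_0:M\to H\ot M$ be the part of $\Delta$ with left class $0$. It is an algebra map, and it makes $H$ a Hopf superalgebra with a nondegenerate Hopf pairing. We grade $H$ by $k$ instead of $k\dl$, and write $\Delta_0u=\sum u'\ot u''$. The space $L\cong M/H_+M$ is a right $H$-module, with action written $y\tl u$. It is orthogonal to $H_+M$. The inverse of the multiplication $H\ot L\to M$ is $\Delta_0$ followed by the projection of the right factor to $L$. Hence
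\[
yu=\sum\chi(y,u')\,u'\,(y\tl u''),\qquad ux=\sum\chi(u'',x)(u'\triangleright x)\,u''\tag{3.3.1}
\]
for $y\in L$ and $x\in P$. The second formula, with a left action $\triangleright$ on $P$, is obtained by reversal.

Let $y\in Y_i$, and choose $\xi$ with $\xi(\al_i)$ the smallest of the $\xi(\al_j)$, $j\ge1$. Inspecting left factors shows that $[y,E_i]\in H$. It also shows that the part of $\Delta y$ with left class $-\bar\al_i$ is a coaction $y\mapsto\sum y'\ot y''\in Y_i\ot H$. This coaction is adjoint to the action.

Put $Y=\bigoplus Y_i$ and $B(a\ot b)=\sum\chi(a,b')\,b'\ot(a\tl b'')$. Expanding $\Delta(ab)$ gives
\[
\la ab,cd\ra=\la(1+B)(a\ot b),c\ot d\ra\qquad(a,b,c,d\in Y).\tag{3.3.2}
\]

\hd{Lemma 3.3.1.} {\it Let $A$ be a quotient bialgebra of $F$ which equals $N$ in the degrees $<k\dl$, and let $H'$ be its subalgebra $H(\xi)$. Then $H'_k$ is spanned by products of elements $[y,E_i]$ with $y\in Y_i$.}
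\pf We have $H'_k=\sum_i\pi(A_{k\dl-\al_i}E_i)$. The term $i=0$ vanishes because $\xi(\al_0)<0$. For $i\ge1$ we have $A_{k\dl-\al_i}\subset A_{>0}A+HY_i$, and $\pi(uyE_i)=u[y,E_i]$ for $u\in H$, $y\in Y_i$. \qed

\hd{3.4.} Multiplying $y_{o,1}$ by $c$ multiplies each of our elements of degree $k\dl$ or $k\dl-\al_i$ by $c^k$. This does not affect any relation below. So we may normalize $\la s_o,\psi_{o,1}\ra$ to be $1$ if $\dl$ is even and $\sqrt{-1}$ if $\dl$ is odd. Step 1 below shows that it is nonzero. The {\it period} $t_i$ is $r_i$ for an ordinary vertex and $2$ for the singular one.

\hd{Proposition 3.4.1.} {\it The $y_{i,l}$ form a basis of $Y_i$, and $y_{i,l}$ and $y_{i,l+t_i}$ have the same norm. The coaction and the coproduct are}
\[
y_{i,l}\mapsto\sum_{m>0}y_{i,m}\ot\Psi^i_{m,l},\qquad\Delta_0\psi_{i,l}=\sum_{m\ge0}\psi_{i,m}\ot\Psi^i_{m,l}.
\]
\pf We drop the index $i$ where possible.

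{\it Step 1.} For $y\in Y_i$ of degree $\dl-\al_i$ we have $\pa[y,E]=(1-p^{-2})y+p[\pa y,E]$. If $i$ is not doubled, then $\pa y=0$. If $i$ is doubled, we may take $y=[w,E]$ with $w\in L$, and then $\pa y=(1-p^{-4})w$. In both cases
\[
\pa[y,E]=p^{-1}C_1(i,i)\,y.\tag{3.4.1}
\]
So $\pa s=p^{-1}y_r$ holds for $i=o$ as well as for $i\ne o$. Consequently $\nu_i:=\la s,\psi_r\ra=p^{-1}\la y_r,y_r\ra$.

{\it Step 2.} The element $s_o$ is primitive in $H$. If the proposition holds for the parent of $i$, it shows that $s_i$ is primitive, with one exception. For $\dl$ odd and $i=n-1$ there is an extra multiple of $\theta\ot\theta$ in $\Delta_0s_i$. But then $Y_i\tl\theta=0$, since $r_i=2$. In all cases (3.3.1) gives $[y,s]=y\tl s\in Y_i$.

The only term of $\Delta s$ with left class $-\bar\al_i$ is $p^{-1}y_r\ot E$. We compute the part of $[\Delta y_l,\Delta s]$ with this left class. The term $y_m\ot\Psi_{m,l}$ gives $\chi(s,\Psi_{m,l})y_{m+r}\ot\Psi_{m,l}$ with $s\ot1$, and $y_m\ot[\Psi_{m,l},s]$ with $1\ot s$. The term $1\ot y_l$ gives $\chi(s,\psi_l)y_r\ot\psi_l$ with $p^{-1}y_r\ot E$. A term $\theta\ot\theta$ could only give left factors in degrees that do not occur in $Y_i$. This is the recursion (3.2.1). So the coaction is as stated, and the formula for $\Delta_0\psi_l$ follows from it. By adjointness,
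\[
\la y_{l+r},y_{l+r}\ra=\chi(s,s)^{l/r}\nu_i\la y_l,y_l\ra .
\]
This proves the proposition for $o$. For $i\ne o$ it remains to show that $\nu_i=1$.

{\it Step 3.} Let $i\ne j$ and $r=\max(r_i,r_j)$. Choose vectors $a_u\in Y_i$ of equal nonzero norms and of degrees $(u+1)r\dl-\al_i$, $u\ge0$. Choose $b_u\in Y_j$ likewise. The $2m+2$ products $a_ub_{m-u}$ and $b_{m-u}a_u$ lie in a component of $L$ of dimension at most $m+2$. By (3.3.2) their Gram matrix is a multiple of $\left(\begin{smallmatrix}1&G\\G^T&1\end{smallmatrix}\right)$, where $G$ is the matrix of $B$. Hence
\[
{\rm rank}\,(1-G^TG)\le1.\tag{3.4.2}
\]

Let $j$ be the parent of $i$, let $m=1$ and $b_u=y_{j,(u+1)r}$. We have $\Psi^j_{r,2r}\equiv h_{j,r}$ modulo $H_+^2$, and $H_+^2$ acts on $Y_i$ as zero in degree $r$. So $G=\chi(\al_i,\al_j)\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$, where $a_0\tl h_{j,r}=ga_1$. Now (3.4.2) gives $g=\pm C_r(j,i)$, that is, $a_0\tl s_i=\pm a_1$. Taking the norm and computing as in Step 2 gives
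\[
\la a_1,a_1\ra=\la a_0\ot s_i,\ y_{i,r}\ot[a_0,E_i]\ra .
\]
Hence $y_{i,r}\ne0$ and $\nu_i=1$. \qed

For $u\in H_k$ put $\lambda_j(u)=\la u,\psi_{j,k}\ra$, and put $\lambda_j(u)=0$ if $r_j\nmid k$. By (3.2.1), $\Psi^j_{m,m+k}\equiv\pm\psi_{j,k}$ modulo $H_+^2$, with the sign $+$ for even elements. Together with Lemma 3.3.1 this gives two facts. An even primitive $u$ acts by $y_{j,l}\tl u=\lambda_j(u)y_{j,l+k}$. And {\it a primitive element that acts as zero on $Y$ is zero}.

\hd{Proposition 3.4.2.} {\it We have $\Psi^i_{m+t_i,l+t_i}=\Psi^i_{m,l}$ in $H$. Even primitive elements are central in $H$. For ordinary $i$ the series $\sum\psi_{i,k}z^k$ is group-like, so the $h_{i,k}$ are primitive.}
\pf Suppose that the periodicity holds for $l-m\le k$. Then an element $v$ of degree $\le k$ acts on each $Y_i$ by an operator commuting with the shift by $t_i$. Let $u$ be even and primitive. By induction on the degree of $v$, the commutator $[u,v]$ is primitive. It acts as zero, so it vanishes.

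For ordinary $i$, the $\psi_{i,l}$ with $l\le k$ are polynomials in the primitive elements $h_{i,l}$. So the commutator in (3.2.1) vanishes for $l-m=k+1$. For the singular vertex, applying (3.2.1) twice gives $\Psi_{m+2,l+2}=\Psi_{m,l}+[\Psi_{m+2,l},\theta^2]$, and $\theta^2$ is even and primitive. This completes the induction. \qed

\hd{3.5.} Let $U$ and $V$ be the shifts by $t_i$ in the two factors of $Y_i\ot Y_i$. Extend $B$ by periodicity to an operator $\hat B$, allowing the first index to be $\le0$. Then $\hat BU=V\hat B$ and $\hat BV=U\hat B$.

\hd{Lemma 3.5.1.} {\it (i) If $\rho\in Y_i\ot Y_i$ has product zero in $N$, then $(1+\hat B)\rho=0$.

(ii) If $i$ is not doubled, then $y_ly_{l+r}=p\,y_{l+r}y_l$.}
\pf (i) Taking commutators with $s_i$, or with $\theta^2$, shows that $(U+V)^m\rho$ has product zero. By (3.3.2), $(U+V)^m(1+\hat B)\rho$ has no term with positive first index. This holds for all $m$, so $(1+\hat B)\rho=0$.

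(ii) By (3.3.2) the difference is orthogonal to the basis $\{y_ay_b:a>b\}$ of this component of $L$. \qed

\hd{Proposition 3.5.2.} {\it If $i$ is ordinary, then $\lambda_j(h_{i,k})=C_k(i,j)$.}
\pf Let $r=\max(r_i,r_j)$ and $g_{ij}(z)=\sum_m\la\psi_{i,mr},\psi_{j,mr}\ra z^m$. The functional $\lambda_j$ is multiplicative on the even part of $H$. So we must compute $\log g_{ij}$.

Let $i\ne j$, $c=\chi(\al_i,\al_j)$ and $f=cg_{ij}$. The matrix $G$ in (3.4.2) is the triangular Toeplitz matrix of $f$. Hence the coefficients of $(1-f(z)f(w))/(1-zw)$ form a symmetric matrix of rank at most $1$. If $c^2=1$, its corner entry is zero, so its first row is zero and $g_{ij}=1$. Otherwise the series equals $(1-cf(z))(1-cf(w))/(1-c^2)$, which rearranges to
\[
\frac{f(z)-c}{1-cf(z)}\cdot\frac{f(w)-c}{1-cf(w)}=zw .
\]
Thus $g_{ij}=(1-a^{-1}z)/(1-az)$ with $a=\pm c$. The definition of $s$ for the child of this edge, together with $\nu=1$, gives $g_{ij}'(0)=C_r(i,j)$. Hence $a=q^{(\al_i,\al_j)}$, as required.

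Let $i=j$. Then $\hat B(y_r\ot y_r)=p\,g_{ii}(V/U)\,y_r\ot y_r$. By Lemma 3.5.1, a homogeneous relation $\rho(U,V)\,y_r\ot y_r$ gives $pg_{ii}(z)=-\rho(1,z)/\rho(z,1)$. If $i$ is not doubled, take $\rho=V-pU$. This gives $g_{ii}=(1-p^{-1}z)/(1-pz)$.

If $i$ is doubled, $y_3y_1$ and $y_2^2$ form a basis of their component of $L$. So there is a relation $\rho=V^2+bUV+b'U^2$. The values $g_{ii}(0)=1$ and $g'_{ii}(0)=C_1(i,i)$, the latter from (3.4.1), determine $b'$ and $b$. The result is
\[
g_{ii}=\frac{(1-p^{-2}z)(1+pz)}{(1-p^2z)(1+p^{-1}z)} .
\]
In both cases $\log g_{ii}$ has the stated coefficients. \qed

\section{Relations for even $\dl$}
\hd{4.1.} In this subsection $\dl$ has either parity, and $A$, $H'$ are as in Lemma 3.3.1. Put $\hat s_j=s_j$ for ordinary $j$ and $\hat s_n=\theta^2$ for the singular vertex. Define
\[
c_{j,k}=[\psi_{j,k-t_j},\hat s_j]\in J\qquad(r_j\mid k,\ k>t_j).
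\]

\hd{Lemma 4.1.1.} {\it Let $u\in H$ be even and primitive of degree $a<k$. In $A$ we have
\[
[\psi_{j,k-a},u]=(a/t_j)\,\lambda_j(u)\,c_{j,k}.
\]
If $c_{o,k}=0$ in $A$, then all $c_{j,k}$ vanish. In that case the even primitive elements are central in $H'$ up to degree $k$.}
\pf Drop the index $j$. Put $x_0=E$ and $x_{m+t}=[\hat s,x_m]\in X_j$. Since $[\psi_l,\hat s]=0$ in $N$, the Jacobi identity gives $[y_l,x_m]=\psi_{l+m}$ in $N$. This element is nonzero, because $\la\psi_l,s^{l/r}\ra\ne0$ by Proposition 3.4.1. So $x_m\ne0$, and $[u,x_0]$ is a multiple of $x_a$. Centrality of $u$ in $H$ forces $[u,x_0]=\lambda_j(u)x_a$.

In $A$ the Jacobi identity now gives
\begin{gather*}
c_{j,k}=[y_{l+t},x_m]-[y_l,x_{m+t}]\qquad(l+m=k-t),\\
[\psi_{k-a},u]=\lambda_j(u)\big([y_k,x_0]-[y_{k-a},x_a]\big).
\end{gather*}
Summing the first formula over $m=0,t,\dots,a-t$ proves the first claim.

Let $j$ be the parent of $i$. A central element of $H$ commutes in $A$ with $H_+^2$ in total degree $k$, by the Leibniz rule. So $c_{i,k}$ is a multiple of $[\psi_{j,r_i},h_{i,k-r_i}]$, and hence of $c_{j,k}$. \qed

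\hd{4.2.} Let $\dl$ be even. Define $\cZ$ to be the list
\[
c_{o,k}\quad(k\ge3),\qquad\sum_ib_ih_{i,k}\quad(k\ge1,\ b\in\ker C_k).\tag{4.2.1}
\]

\hd{Proposition 4.2.1.} {\it We have $\cZ\subset J$, and $\cZ$ suffices in every degree $k\dl$. If $o$ is not doubled, $c_{o,k}$ may be omitted unless $p_o^k=1$.}
\pf The Hopf algebra $H$ is commutative and generated by the primitive elements $h_{i,l}$. So it is the symmetric algebra on their span [MM]. By Proposition 3.5.2, $\sum b_ih_{i,l}$ vanishes in $H$ exactly when $b\in\ker C_l$. In particular $\cZ\subset J$.

Take $A$ as in Lemma 1.4.1, with $\cR=\cZ$ and $\beta=k\dl$. Note that $c_{o,2}=0$ already in $F$. By Lemmas 3.3.1 and 4.1.1, $H'$ is commutative and generated by the $h_{i,l}$ up to degree $k$. These satisfy the same linear relations as in $H$. So $H'_k\to H_k$ is injective, and Lemma 1.4.1 applies.

For the last claim put $p=p_o$, $a=\lfloor k/2\rfloor$ and $b=k-a$. Modulo relations of lower degree, Lemma 4.1.1 gives
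\[
0=[h_{o,b},h_{o,a}]+[h_{o,a},h_{o,b}]=(p^a+p^b)(1-p^{-k})\,c_{o,k}.\tag{4.2.2}
\]
Here $p^a+p^b\ne0$, since $p\ne-1$. \qed

\section{Relations for odd $\dl$}
\hd{5.1.} In this section $\dl$ is odd, and we drop the index of the singular vertex. Put
\[
p=p_n=q^{d_n},\qquad e=p-p^{-1},\qquad\eta=-e/2,\qquad\sigma=\psi_2/2e .
\]
Thus $\psi_1=e\theta$. By (3.2.1), $\Psi_{1,2}=-\psi_1$ and $\Psi_{1,3}=\psi_2-2e\theta^2$. Also $\la\psi_2,\theta^2\ra=1$, since $\theta^2$ shifts the $y_l$ by $2$. Therefore
\[
\Delta_0\sigma=\sigma\ot1+1\ot\sigma+\eta\,\theta\ot\theta,\qquad y_l\tl\sigma=\mu_ly_{l+2},
\]
where $\mu_l$ depends only on $l$ modulo $2$, and $\mu_0-\mu_1=1$. Define $\theta_0=\theta$, $I_0=1$ and
\[
I_{l+1}=e[\theta,\theta_l],\qquad\theta_{l+1}=[\sigma,\theta_l]+\tfrac12\theta I_{l+1},\qquad\sum_m\iota_mz^m=\log\sum_lI_lz^l .
\]
The bracket of two odd elements of $H$ is their anticommutator. The element $\iota_m$ has degree $2m\dl$.

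\hd{Lemma 5.1.1.} {\it In $H$ we have
\[
\Delta_0\theta_l=\theta_l\ot1+\sum_{a=0}^lI_a\ot\theta_{l-a},\qquad\Delta_0I_l=\sum_{a=0}^lI_a\ot I_{l-a}.
\]
So $\iota_m$ is primitive. Moreover $\lambda_j(\iota_m)=0$ for $j<n$, and}
\[
\lambda_n(\iota_m)=(1-(-1)^m)(p^m-p^{-m})/m .
\]
\pf Use induction on $l$. The formula for $\theta_l$ and the centrality of $I_1,\dots,I_l$ give the formula for $I_{l+1}$. Then $I_{l+1}$ is a polynomial in even primitive elements, so it is central. Next,
\[
[\eta\,\theta\ot\theta,\Delta_0\theta_l]=\tfrac12I_{l+1}\ot\theta-\tfrac12\sum_{a\le l}\theta I_a\ot I_{l+1-a}.
\]
Adding the other terms of $[\Delta_0\sigma,\Delta_0\theta_l]$ and $\frac12\Delta_0(\theta I_{l+1})$ gives the formula for $\theta_{l+1}$.

Odd elements act as zero on $Y_j$ for $j<n$, so the $I_l$ with $l\ge1$ do too. On $Y_n$ write $y_a\tl\theta_l=u_l^{(a)}y_{a+2l+1}$. Put $S_l=u_l^{(0)}+u_l^{(1)}$ and $T_l=u_l^{(0)}-u_l^{(1)}$. Then $I_{l+1}$ acts as $eS_l$ times a shift, and
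\[
S_{l+1}=eS_l+T_l,\qquad T_{l+1}=S_l,\qquad S_0=2,\quad T_0=0 .
\]
So the scalars by which the $I_l$ act have the generating series
\[
\frac{1+ez-z^2}{1-ez-z^2}=\frac{(1+pz)(1-p^{-1}z)}{(1-pz)(1+p^{-1}z)} .
\]
Take the logarithm. \qed

\hd{5.2.} Let $A$ and $H'$ be as in Lemma 3.3.1, and assume that $c_{o,k}=0$ in $A$. Statements about $H'$ refer to degrees $\le k$. Taking $A=N$, they hold for $H$ in all degrees.

Let $\fJ$ be the ideal generated by the odd elements. In $H$ it is a coideal, orthogonal to all products of even primitive elements. Put $\vartheta_l=({\rm ad}\,\sigma)^l\theta$, and let $H_1'$ be the subalgebra generated by the $\vartheta_l$. Let $\bar h_a$ be the coefficient of $z^a$ in $\log\sum_d\psi_{2d}z^{2d}$. It is primitive modulo $\fJ\ot\fJ$.

\hd{Lemma 5.2.1.} {\it $\fJ$ equals the left ideal $\fL=\sum_lH'\vartheta_l$, and $H'/\fJ$ is commutative.}
\pf Put $x_0=E_n$, $x_{m+1}=[\theta,x_m]$ and $\phi_{l,m}=\pi(y_lx_m)$. Thus $\phi_{l,0}=\psi_l$. The $x_m$ are nonzero by the proof of Lemma 4.1.1, so we can write $\sigma\triangleright x_m=\mu'_mx_{m+2}$. Compute $\pi(y_l\theta x_m)$ and $\pi(y_l\sigma x_m)$ in the two ways given by (3.3.1):
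\begin{gather}
\phi_{l+1,m}+(-1)^l\theta\phi_{l,m}=\phi_{l,m+1}+(-1)^m\phi_{l,m}\theta,\tag{5.2.1}\\
\begin{split}
\sigma\phi_{l,m}+\mu_l\phi_{l+2,m}&+(-1)^l\eta\,\theta\phi_{l+1,m}\\
&=\phi_{l,m}\sigma+\mu'_m\phi_{l,m+2}+(-1)^m\eta\,\phi_{l,m+1}\theta .
\end{split}\tag{5.2.2}
\end{gather}
By (5.2.1), $\phi_{l,m}\equiv\psi_{l+m}$ modulo $\fJ$. In $H$ we have $\la\psi_{2d},\theta^{2d}\ra=1$, so $\psi_{2d}\notin\fJ$. Now (5.2.2) in $H$, with $l+m=2$, gives $\mu_0'=\mu_0$ and $\mu'_1=\mu_1$.

We show by induction that the $\phi$'s of odd degree $d$ lie in $\fL$. This is clear for $d=1$. Note that $\fL$ is stable under right multiplication by $\theta$ and $\sigma$. Let $d\ge3$ and $l+m=d-2$, and work modulo $\fL$. Since $\phi_{l+2,m}-\phi_{l,m+2}=[\phi_{l,m},\theta^2]\equiv0$, the $\phi$'s of degree $d$ take two values $b_0,b_1$, according to the parity of the first index. Eliminate $\theta\phi_{l+1,m}$ between (5.2.2) and (5.2.1), the latter taken at $(l+1,m)$. For $m=0$ and $m=1$ respectively we get
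\[
(\eta-1)b_1\equiv\eta b_0,\qquad(\eta+1)b_0\equiv\eta b_1 .
\]
For $d\ge5$ both equations are available, and they force $b_0\equiv b_1\equiv0$. For $d=3$ we have the first one. We also have $b_0\equiv b_1$, by (5.2.1) and $\theta\psi_2\in\fL$. Again $b_0\equiv b_1\equiv0$.

Let $\Phi$ be the span of the $\phi$'s of even degree. By (5.2.1), $\theta\Phi\subset\fL$. By (5.2.2), $[\sigma,\Phi]\subset\Phi+\fL$. Applying ${\rm ad}\,\sigma$ repeatedly gives $\vartheta_l\Phi\subset\fL$. The $\psi_{i,l}$ with $i<n$ are central by Lemma 4.1.1. So by Lemma 3.3.1, $\fL$ is a two-sided ideal containing all the odd generators. Hence $\fL=\fJ$.

For commutativity let $k$ and $a$ be even, and use induction on $k$. Computing $\pi(y_{k-a}\bar h_aE_n)$ by (3.3.1) gives $[\psi_{k-a},\bar h_a]\equiv\gamma\psi_k$ modulo $\fJ$, for a scalar $\gamma$. The left side is congruent to $[\bar h_{k-a},\bar h_a]$. This is primitive in $H/\fJ$, hence orthogonal to $\theta^2\theta^{k-2}$. So $\gamma=0$. \qed

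\hd{Lemma 5.2.2.} {\it If $k=2m$ with $m$ odd and $q^{2m}=1$, assume also that $\iota_m=0$ in $A$. Then $H_1'\to H_1$ is bijective. Moreover $H_1$ is a Hopf subalgebra of $H$, with Hilbert series}
\[
\prod_{l\ge0}(1+z^{2l+1})\prod_{m\ {\rm odd},\ q^{2m}\ne1}(1-z^{2m})^{-1}.
\]
\pf The $\iota$'s are central by Lemma 4.1.1. By induction, $\theta_l-\vartheta_l$ is a combination of the $\vartheta_a$ with $a<l$, whose coefficients are polynomials in the $\iota$'s without constant term. So the $\theta_l$ also generate $H_1$, which is therefore a Hopf subalgebra.

Put $\omega_{a,b}=[\vartheta_a,\vartheta_b]$. Then $e\,\omega_{0,l}-\iota_{l+1}$ is a polynomial in $\iota_1,\dots,\iota_l$. Applying ${\rm ad}\,\sigma$ gives inductively $\omega_{a+1,b}=-\omega_{a,b+1}$. So $\omega_{a,b}=(-1)^a\omega_{0,a+b}$, and by symmetry this vanishes for odd $a+b$. Hence $H_1'$ is spanned by the products of a monomial in the $\iota_m$ ($m$ odd, $q^{2m}\ne1$) and an ordered square-free monomial in the $\vartheta_l$.

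We show that these products are independent in $H$. The listed $\iota_m$ are nonzero and primitive. So they generate a polynomial algebra, over which $H_1$ is free [MM]. The quotient of $H_1$ by them is generated by the anticommuting primitive elements $\vartheta_l$. It is an exterior algebra provided that these are nonzero. By Lemma 5.1.1, $\theta_l$ is orthogonal to $\iota_mH_1$, while
\[
\la\theta_l,\vartheta_l\ra=\la I_1,\sigma\ra\la\theta_{l-1},\vartheta_{l-1}\ra=\dots=\la\theta,\theta\ra\ne0 .
\]
So they are nonzero. \qed

\hd{5.3.} For $a,b\in\{0,1\}$ put $\Psi_{ab}(z)=\sum_{d\equiv a+b\ (2)}\Psi_{a,a+d}z^d$. Let $\zeta$ be a primitive $2m$-th root of unity. Let $\Omega(z)$ be the $2^m\times2^m$ matrix whose entry in row $(a_1,\dots,a_m)$ and column $(b_1,\dots,b_m)$ is
\[
(-1)^{\sum_{s<t}(a_s+b_s)a_t}\,\Psi_{a_1b_1}(\zeta z)\,\Psi_{a_2b_2}(\zeta^2z)\cdots\Psi_{a_mb_m}(\zeta^mz).
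\]
Define $\kappa_{2m}\in F$ to be the coefficient of $z^{2m}$ in $(m2^m)^{-1}\,{\rm tr}\log\Omega(z)$. By (3.2.1) and Lemma 5.2.1, $\kappa_{2m}\equiv\bar h_{2m}$ modulo $\fJ$, in $H'$ as well as in $H$.

\hd{Lemma 5.3.1.} {\it If $m$ is even or $q^{2m}=1$, then $\kappa_{2m}$ is primitive in $H$, and $\lambda_j(\kappa_{2m})=C_{2m}(n,j)$ for all $j$.}
\pf We have $\Delta_0\Psi_{ab}=\sum_c\Psi_{ac}\ot\Psi_{cb}$. So $v_a\cdot u=\sum_b\la\Psi_{ab}(c),u\ra v_b$ defines a right supermodule $W_c$ of dimension $(1|1)$, for each $c\in\kk^\times$. The module $W_1$ is the quotient of $Y_n$ by the relations $y_{l+2}=y_l$. The matrix $\la\Omega(1),u\ra$ describes the action of $u$ on $W=W_\zeta\ot\dots\ot W_{\zeta^m}$.

The element $\iota_l$ acts on $W$ as $\lambda_n(\iota_l)\sum_{s=1}^m\zeta^{2sl}$. By the hypothesis and Lemma 5.1.1, this is zero for all $l$. So the $\vartheta_l$ anticommute on $W$. By Lemma 5.2.1, $\fJ$ acts nilpotently and $W$ has a graded flag of submodules with one-dimensional quotients. By nondegeneracy of the pairing, $\Omega(z)$ is conjugate by a scalar matrix to a triangular matrix. Its diagonal entries $\Omega_\nu(z)$ are even and group-like. Hence ${\rm tr}\log\Omega=\sum_\nu\log\Omega_\nu$ is primitive.

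For $j<n$ the functional $\lambda_j$ is a character that kills $\fJ$. So $\lambda_j(\kappa_{2m})$ is the coefficient of $z^m$ in $\log g_{jn}$, which is $C_{2m}(n,j)$.

It remains to treat $j=n$. For a finite-dimensional supermodule $T$ consider the map
\[
w\ot v_b\mapsto\sum_a(-1)^{|w|a}v_a\ot w\Psi_{ab}(z)\qquad(w\in T).
\]
Let $d_T(z)$ be its determinant, normalized to have constant term $1$. It is multiplicative in exact sequences. The formula for $\Delta_0\Psi_{ab}$ gives $d_{T\ot T'}=d_T^{\dim T'}d_{T'}^{\dim T}$. For the one-dimensional factor of $W$ belonging to $\Omega_\nu$ we get $d=\lambda_n(\Omega_\nu(z))^2$. Hence
\[
2\lambda_n({\rm tr}\log\Omega(z))=\log d_W(z)=2^{m-1}\sum_{s=1}^m\log d_{W_1}(\zeta^sz).\tag{5.3.1}
\]

Now $d_{W_1}$ is the normalized determinant of $\hat B$ on the basis $e_{ab}=y_a\ot y_b$ $(a,b\in\{1,2\})$, at $V/U=z^2$. Lemma 3.5.1(ii) and its commutator with $\theta$ give four relations:
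\begin{gather*}
e_{12}-pe_{21},\qquad Ve_{21}-pUe_{12},\\
(V+pU)e_{11}-(p-1)e_{22},\qquad(V-pU)e_{22}-(p+1)UVe_{11}.
\end{gather*}
Their determinant is $\varpi(U,V)=\pm(V-p^2U)^2(U+V)$. By Lemma 3.5.1(i), $\hat B$ acts on them as $-1$. So $\det\hat B=\varpi(U,V)/\varpi(V,U)$, and
\[
d_{W_1}(z)=\Big(\frac{1-p^{-2}z^2}{1-p^2z^2}\Big)^2 .
\]
The coefficient of $z^{2m}$ in (5.3.1) now gives $\lambda_n(\kappa_{2m})=(p^{2m}-p^{-2m})/2m$. \qed

\hd{5.4.} Let $C^\circ_{2m}$ be $C_{2m}$ without its last row and column. Define $\cZ$ to consist of the $c_{o,k}$ $(k\ge3)$ and the following elements.
\begin{itemize}
\item[(a)] For $m$ even or $q^{2m}=1$: \ $\sum_{i<n}b_ih_{i,2m}+b_n\kappa_{2m}$ with $b\in\ker C_{2m}$.
\item[(b)] For $m$ odd and $q^{2m}=1$: \ $\iota_m$.
\item[(c)] For $m$ odd and $q^{2m}\ne1$: \ $\sum_{i<n}b_ih_{i,2m}+\frac12b_{n-1}\iota_m$ with $b\in\ker C^\circ_{2m}$.
\end{itemize}

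\hd{Proposition 5.4.1.} {\it We have $\cZ\subset J$, and $\cZ$ suffices in every degree $k\dl$. The element $c_{o,k}$ may be omitted unless $k=4$, or $4\mid k$ and $q^{2k}=1$.}
\pf The elements (a)--(c) are primitive and are killed by all $\lambda_j$. For (c) use $C_{2m}(n-1,n)=(p^{-m}-p^m)/m$. So they vanish in $N$.

Take $A$ as in Lemma 1.4.1, with $\cR=\cZ$ and $\beta=k\dl$. By Lemma 5.2.1, $H'$ is generated as a right $H'_1$-module by lifts of a basis of $H'/\fJ$. On the other hand, $H$ is free over $H_1$ on lifts of a basis of $H/\fJ$ [MM]. By Lemma 5.2.2 it is thus enough to show that $H'/\fJ\to H/\fJ$ is injective in degree $k$.

Both algebras are commutative and generated by the $h_{i,l}$ $(i<n)$ and the $\bar h_l$. The second is the symmetric algebra on the span of these primitive elements. So we may suppose that $k=2m$, and we need only consider a combination $\sum_{i<n}b_ih_{i,k}+b_n\bar h_k$ that lies in $\fJ$ in $H$. Pairing it with an even primitive $u$ gives $\sum_ib_i\lambda_i(u)=0$.

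In case (a), take $u=h_{j,k}$ and $u=\kappa_k$ to get $b\in\ker C_k$. In case (c), $u=\iota_m$ gives $b_n=0$, and then $u=h_{j,k}$ gives $b\in\ker C_k^\circ$. In both cases the combination is congruent modulo $\fJ$ to an element of $\cZ$. This proves the injectivity.

For the last claim work modulo relations of lower degree. If $k$ is odd, then $\psi_{k-2}$ lies in $H_+^2+\kk\theta$, so $c_{o,k}=0$. If $k\equiv2\pmod4$, then $c_{o,k}=[\kappa_{k-2},\theta^2]=0$ by the Leibniz rule. If $4\mid k$ and $k\ge8$, write $k=a+b$ with $a,b$ multiples of $4$ and $|a-b|\le4$. Using $\kappa_a$ and $\kappa_b$ as in (4.2.2), we get $(p^a+p^b)(1-p^{-k})c_{o,k}=0$. The scalar can vanish only if $q^{2k}=1$. \qed

\section{Relations of $N$}
\hd{6.1.} Any base $\Pi$ is joined to a special base by a chain of isotropic reflections. Let $\cZ(\Pi)$ be the image of the list $\cZ$ of 4.2 or 5.4 under the corresponding maps $\tau_i$.

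\hd{Theorem 6.1.1.} {\it Let $\g$ be an affine Lie superalgebra as in 1.1, let $\Pi$ be any base, and let $q$ be admissible. Let $\cS$ be any closed family, for instance the smallest one. Then $N$ is defined by the generators $E_0,\dots,E_n$ and the relations $\cS(\Pi)$, $\cP$ and $\cZ(\Pi)$.}
\pf The degrees outside $\Z\dl$ are covered by Proposition 2.2.1. For a special base, the degrees $k\dl$ are covered by Propositions 4.2.1 and 5.4.1.

Suppose that the theorem holds for $\Pi'$, and that $\Pi$ is its reflection at an isotropic vertex $i$. By Lemma 2.3.1, in degree $k\dl$ we need only $\cS(\Pi)$ and the images of those generators of $J'$ that have degree $k\dl$ or $k\dl-\al'_i$. Both degrees are isotropic, so no element of $\cP$ occurs. Elements of $\cS(\Pi')$ contribute elements of $\cS(\Pi)$. Elements of $\cZ(\Pi')$ contribute $\cZ(\Pi)$. \qed

The proofs also determine the Hilbert series.

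\hd{Corollary 6.1.2.} {\it The Hilbert series of $N$ is
\[
\prod_{\beta>0\ {\rm real}}\frac{1-z^{\ell_\beta\beta}}{1-z^\beta}\ \prod_{k\dl\ {\rm odd}}(1+z^{k\dl})\prod_{k\dl\ {\rm even}}(1-z^{k\dl})^{-e_k},
\]
where $z^{\infty\beta}=0$. Here $e_k={\rm rank}\,C_k$, except that $e_k=2+{\rm rank}\,C_k^\circ$ if $\dl$ is odd, $k\equiv2\pmod4$ and $q^k\ne1$.}

\hd{6.2.} A proper subdiagram $\Gamma$ has a finite root system. Let $\cD(\Gamma)$ be the ideal defining its distinguished pre-Nichols algebra. We use the following results of Angiono ([A1, Theorem 3.1, Propositions 3.3 and 3.26], [A2, \S3.1]).

The ideal $\cD(\Gamma)\subset J$ is a Hopf ideal. It is generated by an explicit list of relations, each determined by at most four vertices. It contains the $q$-Serre relations and the squares of the non-isolated isotropic generators, but no power of a non-isotropic generator. The Lusztig maps are defined on the corresponding doubles. If $q$ is not a root of unity, $\cD(\Gamma)$ is the whole radical for $\Gamma$. For generic $q$ these relations go back to [Y1].

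\hd{Theorem 6.2.1.} {\it (i) If $\Pi$ has at least six elements, the ideals generated by the $\cD(\Gamma)$ form a closed family for every admissible $q$. The same holds for (BB) with five vertices if $q$ is not a root of unity.

(ii) Let the form $(\,,\,)$ be integral. Suppose that for each diagram of $\g$ a finite set with coefficients in ${\mathbb Q}(q)$ generates $J$ when $q$ is transcendental. Then these sets generate a closed family for all but finitely many $q$.}
\pf By (2.1.1), $\tau_i(F'rF')$ lies in the ideal generated by the finitely many elements $\pa_i^m\tau_i(r_s)$. Here $s\le1$ if $\al_i$ is isotropic.

In (i), a generator $r$ and the vertex $i$ lie in a proper subdiagram. For (BB) this uses that the relations of the finite types $A$ and $B$ involve at most three vertices. The $r_s$ lie in the ideal $\cD$ of that subdiagram, since the quotient is free over the subalgebra generated by $E_i'$. Hence $\tau_i(r_s)$ and its derivatives lie in the ideal $\cD$ of the reflected subdiagram.

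In (ii), closedness follows from finitely many memberships in ideals. They hold over ${\mathbb Q}(q)$, so they hold outside the poles of their coefficients. \qed

Part (ii) extends any complete generic list, such as those sought in [Y2], to almost all roots of unity: one adds $\cP$ and $\cZ$.

\section{On $U_q(\hsl(m|m)^{(t)})$ $(t=1,2,4)$}
\hd{7.1.} Here $m$ is even for $t=2$ and odd for $t=4$. Take a special base, and put $D_i=d_1+\dots+d_i$ and $\{a\}=q^a-q^{-a}$.

\hd{Theorem 7.1.1.} {\it Let $q$ not be a root of unity. Then $J$ is generated by $\cS(\Pi)$ and the following elements.
\begin{align*}
t=1:&\quad\sum_{i=1}^n\{kD_i\}\,h_{i,k}\qquad(k\ge1);\\
t=2:&\quad\sum_{i=1}^{n-1}\{kD_i\}\,h_{i,k}\qquad(k\mbox{ odd});\\
t=4:&\quad\sum_{i=1}^{n-1}\{kD_i\}\,h_{i,2k}+\tfrac12\{kD_{n-1}\}\,\iota_k\quad(k\mbox{ odd}),\qquad[\psi_{n,2},\psi_{n,1}^2].
\end{align*}
For the other bases apply the maps $\tau_i$ as in 6.1. If $m\ge3,\,6,\,5$ for $t=1,\,2,\,4$ respectively, $\cS(\Pi)$ may be taken to be the finite type relations of 6.2.}
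\pf The set $\cP$ is empty. All $c_{o,k}$ may be omitted, except $c_{o,4}$ for $t=4$.

Consider $C_k$ for $t=1$, $C_k$ with $k$ odd for $t=2$, and $C^\circ_{2k}$ for $t=4$. Each is tridiagonal with nonzero off-diagonal entries, so its kernel has dimension at most one. The vector $(\{kD_i\})_i$ lies in the kernel, because the sum of all the $d_j$ is zero and
\[
\{kD_j\}\{k(d_j+d_{j+1})\}=\{kD_{j-1}\}\{kd_j\}+\{kD_{j+1}\}\{kd_{j+1}\}.
\]
The remaining matrices are $C_k$ with $k$ even for $t=2$, and $C_k$ with $4\mid k$ for $t=4$. They are tridiagonal with nonzero off-diagonal entries, and their leading minor of order $n-1$ vanishes by the same identity. Two consecutive leading minors of such a matrix cannot both vanish, so they are invertible. Now apply Theorems 6.1.1 and 6.2.1. \qed

The case $t=1$ is, for generic $q$, the relation (8.3.5) of [Y2], up to normalization.

\hd{7.2. Proposition 7.2.1.} {\it Let $q$ not be a root of unity. Let $\Pi_0$ be the base (CC) of $\hsl(4|4)^{(2)}$ with $d=(1,1,-1,-1)$. Every homogeneous generating set of $J$ contains an element which involves all five generators and whose degree is not in $\Z\dl$.}
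\pf Reflect successively at the isotropic vertices $2,1,3,2$, obtaining bases $\Pi_1,\dots,\Pi_4$. We write degrees as vectors of coefficients, and call a degree {\it needed} if $J\ne F_+J+JF_+$ in that degree. By Lemma 2.3.1, let $\beta$ be needed for $\Pi$, and suppose that it is not the degree of $E_i^2$ or of an $E_{j,1}$ with $m_{ij}=0$. Then $\beta$ or $\beta-\al_i'$ is needed for $\Pi'$.

In $\Pi_4$ the vertices $0$ and $4$ are not joined, so $(1,0,0,0,1)$ is needed. Hence $(1,0,c,0,1)$ is needed for $\Pi_3$, with $c\in\{1,2\}$. Hence $(1,0,c,c',1)$ is needed for $\Pi_2$, with $c'\in\{c,c+1\}$.

The vertices $0,2,3,4$ of $\Pi_2$ form a diagram of finite type. Its only defining relation involving four generators is relation (vi) of [Y2, Proposition 6.3.1]; see [Y1] and [A1]. So $(c,c')=(2,3)$.

It follows that $(1,b,2,3,1)$ is needed for $\Pi_1$, with $b\in\{2,3\}$. Finally $(1,b,b',3,1)$ is needed for $\Pi_0$, with $b'\in\{b,b+1\}$. This is not a multiple of $\dl=(1,2,2,2,1)$. \qed

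So Theorem 6.2.1(i) fails for some diagrams with five vertices. The proposition also affects the classical presentation. Suppose that the relations given for this diagram in [Y2, Theorem 4.1.1] and [Y3, Theorem 2.1] defined $\hsl(4|4)^{(2)}$. Then the argument of [Y2, 6.6] would show that, for generic $q$, their quantizations generate $J$ together with elements of degrees $k\dl$. Those relations involve at most three generators, which contradicts the proposition. This diagram is therefore an exception to that theorem, in addition to the two diagrams of $A(1,1)^{(1)}$ corrected in the errata to [Y2].

\end{document}
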